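\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,euscript,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bv}{\mathbf v}
\newcommand{\Bw}{\mathbf w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\edge}{\mathsf E}
\newcommand{\hP}{\widehat P}
\newcommand{\hW}{\widehat W}
\newcommand{\tF}{\widetilde F}
\newcommand{\fT}{\widetilde{\mathsf{fT}}{}^{\varphi}}
\newcommand{\res}{\operatorname{res}}
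\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mmod}{\text{-}\mathrm{mod}}
\newcommand{\wgmod}{\text{-}\mathrm{wgmod}}

\title[Lie algebra actions via lattices]{Lie algebra actions on category $\cO$ for\\ Coulomb branches via lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamnitzer, Webster, Weekes and Yacobi proved that parabolic restriction for the Coulomb branch algebras of a loop-free quiver agrees with restriction for flavoured KLRW algebras, and that it yields a categorical Kac--Moody action on category $\cO$. We give a short algebraic proof of their theorem.

We describe the Coulomb branch algebra as the algebra of operators preserving certain lattices built from Gamma functions. The KLRW algebra consists of the operators preserving the germs of these lattices at integer points. The equivalence of module categories, and its compatibility with restriction, follow by passing to germs. The relations of the categorical action then come from a single identity of Laurent series.
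\end{abstract}
\maketitle

\section{Introduction}

\subsection{Categorification and Coulomb branches}
Let $Q$ be a quiver with vertex set $I$ and no edge loops; multiple edges and oriented cycles are allowed. Let $\mathfrak g_Q$ be its Kac--Moody algebra. Dimension vectors $\Bv,\Bw$ determine a group and a representation
\[
G=\prod_i GL(v_i),\qquad N=\bigoplus_{i\to j}\operatorname{Hom}(\CC^{v_i},\CC^{v_j})\oplus\bigoplus_i\operatorname{Hom}(\CC^{v_i},\CC^{w_i}).
\]
Let $\cA_\varphi(\Bv,\Bw)$ be the Coulomb branch algebra of Braverman--Finkelberg--Nakajima \cite{BFN}, specialized at $\hbar=1$ and at an integral flavour $\varphi$. In Dynkin type it is a truncated shifted Yangian \cite{BFNslices,Weekes}.

This algebra contains the ring $\Lambda$ of Weyl-invariant polynomials on the Cartan subalgebra of $G$. Let $\GT_\Bv$ be the category of {\bf integral Gelfand--Tsetlin modules}: finitely generated modules which are sums of generalized eigenspaces for $\Lambda$ at integral points. Let $\chi\in\Lambda$ be the sum of the coordinates. The integral {\bf category $\cO$} is the full subcategory $\cO_\Bv\subset\GT_\Bv$ where $\chi$ has finite-dimensional generalized eigenspaces and spectrum bounded above.

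For bipartite simply-laced diagrams, an action of $\mathfrak g_Q$ on $\bigoplus_\Bv\cO_\Bv$ was obtained in \cite{KTWWY} by transport from KLRW algebras; see \cite{KLLPW} for recent applications. Kamnitzer--Webster--Weekes--Yacobi \cite{KWWY} gave an intrinsic construction for every $Q$. Our purpose is to reprove their main theorem.

\begin{Theorem}[{\cite[Theorem 1.4]{KWWY}}]\label{th:main}\hfill
\begin{enumerate}
\item Parabolic restriction for the first fundamental coweight of $GL(v_i)$, followed by Hamiltonian reduction, defines a functor $\res_i\colon\GT_\Bv\to\GT_{\Bv-e_i}$.
\item The category $\GT_\Bv$ is equivalent to the category of weakly gradable modules over the flavoured KLRW algebra $\fT_\Bv$. These equivalences carry $\res_i$ to the KLRW restriction functor $\EuScript E_i$:
\[
\begin{tikzcd}
\GT_\Bv\arrow{r}{\res_i}\arrow{d}[swap]{\wr}&\GT_{\Bv-e_i}\arrow{d}{\wr}\\
\fT_\Bv\wgmod\arrow{r}{\EuScript E_i}&\fT_{\Bv-e_i}\wgmod.
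\end{tikzcd}
\]
\item The functors $\res_i$ preserve category $\cO$ and have left adjoints $\ind_i$ there. Together they define a categorical $\mathfrak g_Q$-action on $\bigoplus_\Bv\cO_\Bv$, in which $\cO_\Bv$ has weight $\sum_j(w_j\varpi_j-v_j\alpha_j)$.
\end{enumerate}
\end{Theorem}

\subsection{Lattices and their germs}
The proof in \cite{KWWY} passes through the homology of Steinberg-type varieties. This homology is matched with weight functors by \cite[Theorem 4.3]{WebKoszul} and with diagrams by \cite[Theorem 4.5]{WebwKLR}, and restriction is followed through both identifications. The categorical action is then imported from \cite[Theorem 3.1]{WebwKLR}. We use none of these three theorems.

Instead, let $P$ be the ring of polynomials on the Cartan subalgebra. For a set $J$ of edges, let $\gamma_J=\prod\Gamma(\mu)$, where $\mu$ runs over the weights of $N$ belonging to these edges. The argument has four steps.
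\begin{itemize}
\item The Iwahori Coulomb branch algebra consists of the operators preserving every lattice $\gamma_JP$ (Theorem \ref{th:lattice}).
\item At an integer point only the poles of $\gamma_J$ matter. The operators preserving the resulting local lattices form the KLRW algebra (Proposition \ref{prop:diagrams}). This gives the equivalence (Theorem \ref{th:equiv}).
\item Parabolic restriction is conjugation by some of the Gamma factors. These are units at the points where they are used (Theorem \ref{th:res}).
\item Moving a strand from the far left to the far right and back produces a Laurent series of degree $\langle\alpha_i^\vee,\text{weight}\rangle$. This yields the $\mathfrak{sl}_2$-relations for both signs of the weight at once (Theorem \ref{th:action}).
\end{itemize}

From geometry we use only fixed point localization, recalled in Section \ref{sec:iwahori}. From the diagrammatic theory we use the polynomial representations and the spanning of a KLRW algebra by minimal diagrams. The results of \cite{KWWY} on edge loops, non-integral weights and general pairs $(G,N)$ lie outside Theorem \ref{th:main}, and we do not treat them.

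\subsection{Relation to earlier work}
Theorem \ref{th:lattice} is a variant of known results. Teleman \cite{Teleman} cuts out a Coulomb branch with matter from the pure one using conjugation by Gamma functions. Klyuev \cite{Klyuev} gives a description by divisibility and residue conditions, in the tradition of \cite{KoKu,GKV}, and attributes an Iwahori version to Crisan. Our leading term argument is of the same kind as his.

Studying Gelfand--Tsetlin modules through completions goes back to \cite{DFO}. Comparisons with KLRW algebras through polynomial representations appear in \cite{KTWWY,WebKoszul,SW}. In Section \ref{sec:action}, the idea of comparing induction on the left with induction on the right is due to Kang--Kashiwara \cite{KK}, and our Laurent series plays the role of the bubble series of \cite{BSW}. What we add is the lattice description of the KLRW algebra, and its use to prove both the compatibility with restriction and the categorical relations.

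\section{Coulomb branch algebras and lattices}

\subsection{Quiver data}
Adjoin to $Q$ a vertex $\infty$ and $w_i$ edges $i\to\infty$, and let $\edge$ be the resulting edge set. The flavour is a map $\varphi\colon\edge\to\Z$. Let $S$ be a set with $v_i$ elements of {\bf colour} $i$, and let $W$ be its group of colour-preserving permutations. Put $P=\CC[x_s:s\in S]$, so that $\Lambda=P^W$. The weights of $N$ belonging to an edge $e\colon i\to j$ are the functions
\[
\mu=\bar\mu+\varphi_e,\qquad\bar\mu=x_s-x_t,
\]
where the {\bf tail} $t$ has colour $i$ and the {\bf head} $s$ has colour $j$. If $j=\infty$, we set $x_s=0$. For $J\subset\edge$ we write $\mu\in J$ if $\mu$ belongs to an edge in $J$.

The group $\hW=\Z^S\rtimes W$ acts on $\CC^S$ and on functions; we write $(u^\lambda f)(x)=f(x+\lambda)$. The elements whose fixed locus is a hyperplane are the reflections $s_\alpha$ in the affine {\bf roots} $\alpha=x_s-x_t+k$, where $s\ne t$ have the same colour and $k\in\Z$. We take roots up to sign, and let $P_\loc$ be $P$ with all roots inverted. Using the Bruhat order, put $\Delta_w=\prod_{s_\alpha w<w}\alpha$.

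The absence of loops has two consequences:
\begin{enumerate}
\item[(a)] no $\bar\mu$ is proportional to the linear part of a root;
\item[(b)] distinct weights belonging to one edge have non-proportional linear parts.
\end{enumerate}

\subsection{Operators preserving lattices}
An {\bf operator} is a finite sum $D=\sum_{w\in\hW}D_ww$. For $a,b\in\CC^S$, let $\hP_b$ be the completion of $P$ at $b$, and put $D_{ba}=\sum_{wa=b}D_ww$.

\begin{Lemma}\label{le:local}
Let $D$ have coefficients in $\Frac\hP_b$. Then $D(P)\subset\hP_b$ if and only if $D_{ba}(\hP_a)\subset\hP_b$ for every $a$.
\end{Lemma}
\begin{proof}
The condition is sufficient since $D=\sum_aD_{ba}$. Conversely, let $d$ be a common denominator of the coefficients. Then $dD$ extends to a continuous map $\prod_a\hP_a\to\hP_b$, the product being over the finitely many relevant $a$. It sends the dense subring $P$, and hence everything, into the closed ideal $d\hP_b$.
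\end{proof}

For $J\subset\edge$ and $a,b\in\Z^S$, define
\[
\gamma_J=\prod_{\mu\in J}\Gamma(\mu),\qquad
\gamma_{J,a}=\prod_{\mu\in J,\ \mu(a)\le0}\bar\mu^{-1},\qquad
\Phi(b,a)=\prod_{\mu(a)\le0<\mu(b)}\bar\mu .
\]
We will study operators taking $g_JP$ into $g'_JP$ for all $J$, in two settings at once.
\begin{itemize}
\item {\bf Global:} $g_J=g'_J=\gamma_J$. For $w\in u^\lambda W$, put $\Phi_w=\prod_\mu\prod_{j=1}^{-\bar\mu(\lambda)}(\mu-j)$.
\item {\bf Local:} $g_J=\gamma_{J,a}$ and $g'_J=\gamma_{J,b}$, and only $w\in W$ is allowed. Put $\Phi_w=\Phi(b,wa)$.
\end{itemize}
In both settings $g'_J/w(g_J)$ is a product over $\mu\in J$ of rational functions of $\mu$, and $\Phi_w$ is the product over all $\mu$ of their numerators. By (b), each edge contributes at most one factor with a zero or pole along a given hyperplane. The order along that hyperplane is therefore largest when $J$ consists of the edges contributing a zero, and it is then the order of $\Phi_w$. Thus
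\begin{equation}\label{eq:lcm}
\bigcap_{J\subset\edge}\frac{g'_J}{w(g_J)}P=\Phi_wP.
\end{equation}

Let $R$ be $P$ or one of its completions $\hP_c$. Let $\cD(R)$ be the $R$-module of operators $D$ with coefficients in $\Frac R$ such that
\[
D^J=(g'_J)^{-1}Dg_J=\sum_wD_w\frac{w(g_J)}{g'_J}\,w
\]
maps $P$ into $R$ for every $J$. Note that $D^\emptyset=D$.

\begin{Proposition}\label{prop:basis}
In either setting, the following hold.
\begin{enumerate}
\item If $D\in\cD(R)$, then $D_w\prod\alpha\in\Phi_wR$, where $\alpha$ runs over the roots with $D_{s_\alpha w}\neq0$.
\item $D\in\cD(P)$ if and only if $D(P)\subset P$ and $D_w\in\Phi_wP_\loc$ for all $w$.
\item Suppose that for each $w$ we are given $d_w\in\cD(P)$ of the form
\begin{equation}\label{eq:triangular}
d_w=\pm\frac{\Phi_w}{\Delta_w}\,w+(\text{terms in }w'<w).
\end{equation}
Then the $d_w$ form an $R$-basis of $\cD(R)$.
\end{enumerate}
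\end{Proposition}
\begin{proof}
(1) It suffices to show that $D(P)\subset R$ implies $D_w\prod\alpha\in R$, since we may then apply this to each $D^J$ and use \eqref{eq:lcm}. Fix a prime $\pi$ of the factorial ring $R$, and let $w'\ne w$ occur in $D$. For a linear function $f$, the operator $Df-w'(f)D$ still maps $P$ into $R$. It has no $w'$ term, and its $w$ term has been multiplied by $w(f)-w'(f)$. As $f$ varies, these affine functions cut out the fixed locus of $w'w^{-1}$. So either one of them is prime to $\pi$, or $w'=s_\alpha w$ and they span $\CC\alpha$. Removing all $w'\neq w$ in turn, and applying the result to $1$, gives the required bound at $\pi$.

(2) Necessity follows from (1). For sufficiency, let $f\in P$. Then $D^Jf\in P_\loc$ by \eqref{eq:lcm}. By (a), each root hyperplane contains a point $c$ at which no weight is an integer. The functions $g_J,g'_J$ are holomorphic and non-zero at every point of $\hW c$, so $D^Jf$ is regular at $c$ by Lemma \ref{le:local}. Thus $D^Jf$ has no poles.

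(3) Independence is clear. Let $w$ be maximal among the elements occurring in $D\in\cD(R)$. Since $s_\alpha w$ is always comparable with $w$, part (1) gives $D_w\in\Phi_w\Delta_w^{-1}R$. Subtract a multiple of $d_w$ and repeat. The process stops because only finitely many elements lie below a given one.
\end{proof}

\subsection{The Iwahori Coulomb branch algebra}\label{sec:iwahori}
Let $\cB=\cB(\Bv)$ be the algebra defined like $\cA_\varphi(\Bv,\Bw)$, with the affine flag variety in place of the affine Grassmannian. Restriction to the zero section and localization to torus fixed points embed $\cB$ in $\Frac(P)\rtimes\hW$. We need the following standard properties of this embedding; see \cite[\S\S4--5]{BFN} and \cite[\S2]{Weekes}. Loop rotation is normalized as in \cite{KWWY}, without a shift by $\frac12$.
\begin{enumerate}
\item[(B1)] $\cB$ preserves $P$. Indeed, the embedding factors through the algebra for $N=0$, which is the affine nilHecke algebra.
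\item[(B2)] The Schubert cells give a basis $b_w$ of $\cB$ as a left $P$-module, of the form \eqref{eq:triangular}. Here $\Delta_w$ is the Euler class of the tangent space to the cell at $w$, and $\Phi_w$ is that of $wN[[t]]/(wN[[t]]\cap N[[t]])$.
\item[(B3)] $\cB$ contains $\Phi_ww$, the class of the fibre over the fixed point $w$.
\item[(B4)] $\cB$ contains the matrix algebra $\operatorname{End}_\Lambda(P)$, and $\cA_\varphi(\Bv,\Bw)=\mathsf e\cB\mathsf e$ for the symmetrizer $\mathsf e\in\CC W$.
\end{enumerate}

\begin{Theorem}\label{th:lattice}
$\cB$ is the algebra of all operators with rational coefficients which preserve $\gamma_JP$ for every $J\subset\edge$. Moreover, $\hP_c\otimes_P\cB=\cD(\hP_c)$ for every $c$.
\end{Theorem}
\begin{proof}
By (B2) and (B3), the elements $\Phi_ww$ are expressed in the basis $b_w$ by a triangular matrix over $P$ with diagonal entries $\pm\Delta_w$. This matrix is invertible over $P_\loc$, so $\cB\subset\bigoplus_wP_\loc\Phi_ww$. Now (B1) and Proposition \ref{prop:basis}(2) give $b_w\in\cD(P)$, and Proposition \ref{prop:basis}(3) applies.
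\end{proof}

By (B4), $M\mapsto\mathsf eM$ is a Morita equivalence and $M\cong P\otimes_\Lambda\mathsf eM$. We may thus regard $\GT_\Bv$ as the category of finitely generated $\cB$-modules $M=\bigoplus_{a\in\Z^S}M_a$, where $M_a$ is the generalized eigenspace for $P$ at $a$. The condition defining $\cO_\Bv$ is unchanged.

\subsection{Parabolic restriction}
Let $\xi\in\Z^S$, with centralizer $L\subset G$ and fixed subspace $N_0\subset N$. Refine the colouring of $S$ by the value of $\xi$, and split the edges accordingly. This presents $(L,N)$ as the gauge theory of another loop-free quiver. Its edges fall into sets $\edge_+,\edge_0,\edge_-$ according to the sign of $\bar\mu(\xi)$, and keeping only $\edge_0$ gives $(L,N_0)$. Let $\cB_L$ and $\cB_0$ be the Iwahori algebras of $(L,N)$ and $(L,N_0)$, and put $\gamma_-=\gamma_{\edge_-}$.

The lattices defining $\cB$ are among those defining $\cB_L$. So are the lattices defining $\cB_0$, once multiplied by $\gamma_-$. Theorem \ref{th:lattice} therefore gives embeddings
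\begin{equation}\label{eq:maps}
\cB\supset\cB_L\xrightarrow{\ \psi\ }\cB_0,\qquad\psi(D)=\gamma_-^{-1}D\gamma_-.
\end{equation}
The monopole operator $r_\xi=\Phi_{u^\xi}u^\xi\in\cB_L$ equals $\gamma_-u^\xi\gamma_-^{-1}$, so $\psi(r_\xi)=u^\xi$ is invertible in $\cB_0$.

\begin{Lemma}\label{le:invert}
If $D\in\cB_0$, then $u^{l\xi}D\in\psi(\cB_L)$ for $l\gg0$. Hence $\cB_0=\cB_L[r_\xi^{-1}]$.
\end{Lemma}
\begin{proof}
Choose a finite Bruhat-closed subset $\Omega\subset\hW_L$ supporting $D$. Since $u^\xi$ has length zero in $\hW_L$, the set $u^{l\xi}\Omega$ is also Bruhat-closed. Let $l\gg0$ and let $w$ lie in this set. The weights in $\edge_+$ contribute nothing to $\Phi_w$. Those in $\edge_-$ contribute $\gamma_-/w(\gamma_-)$, which $\psi$ cancels. So $\psi(b_w)$ has the same leading term, up to sign, as the corresponding basis element of $\cB_0$. These $\psi(b_w)$ therefore span all elements of $\cB_0$ supported on $u^{l\xi}\Omega$.
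\end{proof}

\begin{Definition}
For a $\cB$-module $M$, put $\res_\xi M=\cB_0\otimes_{\cB_L}M=M[r_\xi^{-1}]$. If $\xi$ is the coordinate vector of an element $*$ of colour $i$, then $\cB_0=\cB(\Bv-e_i)\otimes\CC\langle x_*,u^{\pm\xi}\rangle$. In this case we define the $\cB(\Bv-e_i)$-module
\[
\res_iM=\res_\xi M/(u^\xi-1)\res_\xi M.
\]
\end{Definition}

\begin{Remark}
These are the functors of \cite{KWWY}, transported by the Morita equivalence. The parabolic algebra there is $\mathsf e_L\cB\mathsf e_L$, for the symmetrizer $\mathsf e_L$ of $W_L$, and the two maps used there are determined by their values on fixed point classes. The first is a pushforward. It fixes these classes, so it is the inclusion in \eqref{eq:maps}. The second applies a Fourier transform along $\edge_-$ and forgets the matter in $\edge_\pm$. In $\Phi_{u^\lambda}u^\lambda$, it replaces $\prod_{j=1}^{-\bar\mu(\lambda)}(\mu-j)$ by $\prod_{j=0}^{\bar\mu(\lambda)-1}(\mu+j)$ for each $\mu\in\edge_-$. So does $\psi$.
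\end{Remark}

\section{Flavoured KLRW algebras and lattices}

\subsection{The category of configurations}
A {\bf configuration} $a$ is a finite set of points $s$, each with a colour in $I$ and a {\bf longitude} $a_s\in\Z$. It has a polynomial ring $P(a)=\CC[x_s:s\in a]$, weights $\mu$, and functions $\gamma_{J,a}$ as before. If $a$ has dimension vector $\Bv$, the invariants in $P(a)$ are canonically identified with $\Lambda=\Lambda_\Bv$.

\begin{Definition}
The objects of $\cT=\cT_\Bv$ are the configurations with dimension vector $\Bv$. A morphism $a\to b$ is a $\Lambda$-linear map $P(a)\to P(b)$ whose extension to fraction fields takes $\gamma_{J,a}P(a)$ into $\gamma_{J,b}P(b)$ for all $J$.

Let $\cT\mmod$ be the category of linear functors from $\cT$ to finite-dimensional vector spaces on which the augmentation ideal $\Lambda_+$ acts nilpotently.
\end{Definition}

By Galois theory, a morphism is uniquely a sum $\sum D_ww$ over colour-preserving bijections $w\colon a\to b$. Every object is isomorphic to a point of $\Z^S$, and for such objects $\cT(a,b)$ is the module $\cD(P)$ of the local setting. There are two evident kinds of morphism.
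\begin{itemize}
\item If $a,b$ have the same underlying set, multiplication by $\Phi(b,a)$ is a morphism $a\to b$. If the same weights are positive at $a$ and at $b$, it is an isomorphism, by which we identify them.
\item If $s,t$ have the same colour and all $\gamma_{J,a}$ are symmetric in $x_s,x_t$, then the Demazure operator $\partial_{st}=(x_s-x_t)^{-1}(1-(s\,t))$ is an endomorphism of $a$. This holds when $a_s=a_t$.
\end{itemize}
In particular, $\cT$ has finitely many isomorphism classes. Its morphism spaces are finitely generated over $\Lambda$.

Let $\sL_ia$ and $\sR_ia$ be obtained from $a$ by adding a point $*$ of colour $i$, with longitude $\ll0$ and $\gg0$ respectively. This multiplies $\gamma_{J,a}$ by a factor which is symmetric in the old variables and independent of $a$. So extending morphisms $\CC[x_*]$-linearly makes $\sL_i,\sR_i$ into functors $\cT_\Bv\to\cT_{\Bv+e_i}$, and $\sL_i\sR_j=\sR_j\sL_i$. We put
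\[
E_iM=M\circ\sL_i.
\]

Similarly, given $\xi$, let $\cT_0$ be the category attached to $(L,N_0)$. For $k\gg0$, the weights in $\edge_\pm$ contribute to $\gamma_{J,a-k\xi}$ a $W_L$-invariant factor independent of $a$. So $a\mapsto a-k\xi$, $D\mapsto D$ defines a functor $\sL_\xi\colon\cT_0\to\cT$.

\subsection{Comparison with diagrams}
We recall the algebra $\fT_\Bv$ of \cite[\S7]{KWWY}. Its diagrams have $v_i$ strands of colour $i$, which may carry dots. The strands end at integer longitudes, perturbed slightly to break ties. For each edge $e\colon i\to j$, every strand of colour $j$ has a ghost. We draw it parallel to the strand, at displacement $\varphi_e-\frac12$. An edge $e$ into $\infty$ has a red line at $\varphi_e-\frac12$, which we count as a ghost. The shift by $\frac12$ encodes the rule that a ghost precedes a strand of equal longitude. The relations are the local relations of the weighted KLR algebra \cite{WebwKLR}, with no dots on red lines. The functor $\EuScript E_i$ is restriction along the map adding a vertical strand of colour $i$, with its ghosts, at the far left.

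Thus each end of a diagram is a configuration $a$. We have $\mu(a)\le0$ exactly when the tail of $\mu$ lies to the right of the corresponding ghost of its head. We use two basic facts \cite[Proposition 2.7, Theorem 2.8]{WebwKLR}.
\begin{enumerate}
\item[(T1)] Diagrams act on polynomials, with one variable for each strand. A dot acts by its variable, and a crossing of strands of the same colour by a Demazure operator. The tail of $\mu$ passing leftwards through the corresponding ghost acts by $\pm\bar\mu$. All other crossings act by $1$.
\item[(T2)] For each colour-preserving bijection $w\colon a\to b$, choose a diagram $d_w$ realizing it in which no two lines cross twice. The $d_w$ span the diagrams from $a$ to $b$ over $P(b)$.
\end{enumerate}
(In \cite{WebwKLR} the factor $\pm\bar\mu$ is attached to rightward crossings. The two conventions are conjugate by the functions $\pm\gamma_{\edge,a}$.)

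\begin{Proposition}\label{prop:diagrams}
The action {\rm(T1)} identifies the span of the diagrams from $a$ to $b$ with $\cT(a,b)$. Hence $\fT_\Bv\wgmod\cong\cT_\Bv\mmod$, and $\EuScript E_i$ corresponds to $E_i$.
\end{Proposition}
\begin{proof}
The order of strands and ghosts defines the functions $\gamma_{J,a}$ on every generic horizontal slice. Each elementary diagram respects the resulting lattices. For a crossing of strands of the same colour, this holds because the two strands are adjacent, as are their ghosts, so the functions are symmetric. Thus diagrams act by morphisms of $\cT$.

Number the points of each colour from left to right. The crossings of strands of equal colour in $d_w$ form a reduced word for $w$, and the ghost crossings contribute $\pm\Phi(b,wa)$ to the coefficient of $w$. So $d_w$ acts by an operator of the form \eqref{eq:triangular}. By Proposition \ref{prop:basis}(3), the spanning set (T2) maps to a basis. This proves the first claim. Adding a strand at the far left is visibly $\sL_i$.

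Finally, consider a module whose pieces are finite-dimensional. It is weakly gradable, that is, filtered by gradable modules, if and only if $\Lambda_+$ acts nilpotently. Necessity is clear. Sufficiency holds because $\fT_\Bv/\Lambda_+\fT_\Bv$ is Morita equivalent to a finite-dimensional graded algebra, whose simple modules are gradable.
\end{proof}

\section{Gelfand--Tsetlin modules and restriction}

\subsection{The equivalence}
For $a\in\Z^S$, identify $\hP_a$ with $\hP=\CC[[x_s:s\in S]]$ by translation. In these coordinates, the elements $w\in\hW$ with $wa=b$ become the elements of $W$. The Gamma function has simple poles at the non-positive integers and no other zeros or poles, so $\gamma_J\hP_a$ becomes $\gamma_{J,a}\hP$. By flatness, $\widehat\cT(a,b)=\widehat\Lambda\otimes_\Lambda\cT(a,b)$ is the space of $\widehat\Lambda$-linear maps respecting these completed lattices. Theorem \ref{th:lattice}, together with Lemma \ref{le:local} applied to each $D^J$, now gives
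\begin{equation}\label{eq:germs}
\hP_b\otimes_P\cB\ \cong\ \bigoplus_{a\in\Z^S}\widehat\cT(a,b),\qquad D\mapsto(D_{ba})_a.
\end{equation}

\begin{Theorem}\label{th:equiv}
There is an equivalence $\GT_\Bv\cong\cT_\Bv\mmod$ under which $M_a=M(a)$, and $D\in\cB$ acts by the matrix $(D_{ba})$.
\end{Theorem}
\begin{proof}
At first we impose no finiteness conditions. A functor $M$ on which $\Lambda_+$ acts locally nilpotently extends to $\widehat\cT$. The matrices $(D_{ba})$ then make $\bigoplus_aM(a)$ a $\cB$-module, with weight spaces $M(a)$.

Conversely, let $M=\bigoplus_aM_a$ be a $\cB$-module, with projections $\pi_a$. Let $f\otimes D\in\hP_b\otimes_P\cB$ act by $m\mapsto f\pi_b(Dm)$. This respects left multiplication by $\hP_b$ and right multiplication by $\cB$. Through \eqref{eq:germs}, each $X\in\widehat\cT(a,b)$ gives a map $M\to M_b$ satisfying
\[
X\,g(x-a)=g(x-b)\,X\qquad(g\in\Lambda).
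\]
If $a'\neq a$, some $g\in\Lambda_+$ has $g(a'-a)\ne0$, and comparing generalized eigenvalues shows that $X$ kills $M_{a'}$. The same identity shows that $X\colon M_a\to M_b$ is $\widehat\Lambda$-linear. Since $\hP=\widehat\Lambda P$, the action also respects right multiplication by $\hP_a$. So for $f\otimes D\in\hP_a\otimes_P\cB$ we have
\[
(XfD)m=(Xf)(\pi_aDm)=X(f\pi_aDm),
\]
which says that $a\mapsto M_a$ is a functor.

The two constructions are mutually inverse, so they preserve finite generation. A functor as above is finitely generated exactly when its values are finite-dimensional, by the finiteness properties of $\cT$.
\end{proof}

\subsection{Compatibility with restriction}
\begin{Theorem}\label{th:res}
The functors $\res_\xi$ and $\res_i$ preserve integral Gelfand--Tsetlin modules. Under Theorem \ref{th:equiv}, they become $M\mapsto M\circ\sL_\xi$ and $E_i$.
\end{Theorem}
\begin{proof}
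The module $M[r_\xi^{-1}]$ is the sum of its weight spaces $\varinjlim_kM_{a-k\xi}$, the limits being taken along $r_\xi$. For $k\gg0$, all weights in $\edge_-$ are positive at $a-k\xi$, so $\gamma_-$ is a unit of $\hP_{a-k\xi}$. Recall that $r_\xi=\gamma_-u^\xi\gamma_-^{-1}$, and that $u^\xi$ is the identity in translated coordinates. Hence
\[
\iota_a\colon M(\sL_\xi a)=M_{a-k\xi}\longrightarrow(\res_\xi M)_a,\qquad m\mapsto r_\xi^{-k}\gamma_-m,
\]
is an isomorphism, independent of $k\gg0$ and natural in $M$.

Let $D\in\cB_0$. By Lemma \ref{le:invert}, the operator $D'=\gamma_-u^{l\xi}Du^{-k\xi}\gamma_-^{-1}$ lies in $\cB_L$ for $l\gg k$. Its component from $a-k\xi$ to $b-l\xi$ is $\gamma_-D_{ba}\gamma_-^{-1}$. Therefore
\[
D\,\iota_a(m)=r_\xi^{-l}D'\gamma_-m=\sum_b\iota_b(D_{ba}m).
\]
So $\res_\xi M$ is the $\cB_0$-module attached to $M\circ\sL_\xi\in\cT_0\mmod$.

Now let $\xi$ be the coordinate vector of $*$. The weight spaces with $a_*=0$ form a $\cB(\Bv-e_i)$-submodule of $\res_\xi M$, namely the one attached to $M\circ\sL_i$. It freely generates $\res_\xi M$ over $\CC[u^{\pm\xi}]$, so it maps isomorphically onto $\res_iM$.
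\end{proof}

Together with Proposition \ref{prop:diagrams}, this proves parts (1) and (2) of Theorem \ref{th:main}.

\subsection{Category $\cO$}
Call a configuration {\bf unsteady} if some non-empty set of its points can be translated arbitrarily far to the right without changing which weights are positive. The following are immediate.
\begin{enumerate}
\item[(U1)] $\sR_ia$ is always unsteady, and $\sL_ia$ is unsteady if $a$ is.
\item[(U2)] If $b$ is unsteady and $r\in b$ has colour $i$, then $b\setminus r$ is unsteady or $b\cong\sR_i(b\setminus r)$.
\end{enumerate}

\begin{Lemma}\label{le:O}
A module $M\in\cT_\Bv\mmod$ lies in $\cO_\Bv$ if and only if it vanishes on all unsteady configurations. In particular, $E_i$ preserves category $\cO$.
\end{Lemma}
\begin{proof}
If $a$ is unsteady, then $\chi$ is unbounded above on the configurations isomorphic to $a$. So every $M\in\cO_\Bv$ vanishes on $a$.

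Conversely, put $C=1+\max|\varphi_e|$. Suppose some longitude exceeds $C|S|$. Among $0$ and the positive longitudes, two consecutive values then differ by more than $C$. The points above this gap show that the configuration is unsteady. So a module vanishing on unsteady configurations is supported where all $a_s\le C|S|$. On this set $\chi$ is bounded above and has finite fibres. The last claim follows from (U1).
\end{proof}

\section{The categorical action}\label{sec:action}

\subsection{Dots and crossings}
Multiplication by the variable of the added point is an endomorphism of $\sL_i$, and gives the {\bf dot} $y\colon E_i\to E_i$. In $\sL_j\sL_ia$, write $y$ and $z$ for the variables added by $\sL_i$ and $\sL_j$ respectively. Define $\tau\colon\sL_j\sL_ia\to\sL_i\sL_ja$ by
\[
\tau=\begin{cases}\Phi(\sL_i\sL_ja,\sL_j\sL_ia)=(z-y)^{\#(i\to j)}&i\ne j,\\
(z-y)^{-1}\big(1-(z\,y)\big)&i=j.\end{cases}
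\]
This is natural in $a$, and gives the {\bf crossing} $\tau\colon E_iE_j\to E_jE_i$. These operators are those of the polynomial representation of the KLR algebra of $Q$ \cite{KL,Rouquier}. So $y$ and $\tau$ satisfy the KLR relations.

\begin{Theorem}\label{th:action}
On category $\cO$, the functor $E_i$ has a left adjoint $F_i$, with unit $\eta$ and counit $\varepsilon$. Let $\sigma\colon F_jE_i\to E_iF_j$ be obtained from $\tau$ by adjunction, and put $h=\langle\alpha_i^\vee,\sum_j(w_j\varpi_j-v_j\alpha_j)\rangle$. The following maps are isomorphisms on $\cO_\Bv$:
\begin{align}
\sigma&\colon F_jE_i\to E_iF_j&&\text{if }i\neq j,\label{eq:rel1}\\
(\sigma,\eta,y\eta,\dots,y^{h-1}\eta)&\colon F_iE_i\oplus\mathrm{Id}^{\oplus h}\to E_iF_i&&\text{if }h\ge0,\label{eq:rel2}\\
(\sigma,\varepsilon,\varepsilon y,\dots,\varepsilon y^{-h-1})&\colon F_iE_i\to E_iF_i\oplus\mathrm{Id}^{\oplus(-h)}&&\text{if }h\le0.\label{eq:rel3}
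\end{align}
\end{Theorem}

These are Rouquier's axioms for a categorical action \cite{Rouquier}, written as in \cite{KK} with $F_i$ as the left adjoint. They formally imply that $F_i$ is also right adjoint to $E_i$ \cite{Brundan}, and hence exact. So Theorem \ref{th:action} gives part (3) of Theorem \ref{th:main}, with $\ind_i=F_i$.

\subsection{Removing a point}
Let $D\in\cT_{\Bv+e_i}(c,b)$, and let $s\in c$ and $r\in b$ have colour $i$. Put
\[
D^{rs}=\sum_{w(s)=r}D_ww,\qquad\text{so that}\qquad(D'D)^{ts}=\sum_rD'^{\,tr}D^{rs}.
\]
In $D^{rs}$ we write $z$ for both $x_s$ and $x_r$. For $t\in b$, the operation
\begin{equation}\label{eq:op}
D\mapsto Dx_s-x_tD
\end{equation}
preserves $\cT(c,b)$ and multiplies $D^{rs}$ by $x_r-x_t$. Identifying the added point $*$ with $r$, put $\Phi_r=\Phi(b,\sL_i(b\setminus r))$ and $\Phi'_r=\Phi(b,\sR_i(b\setminus r))$.

\begin{Lemma}\label{le:remove}
Let $D\in\cT(c,b)$ satisfy $D=D^{rs}$. Then $D\in\cT(c\setminus s,b\setminus r)[z]$. If moreover $c=\sL_ia$ and $s=*$, then $D\in\Phi_r\cT(a,b\setminus r)[z]$. The same holds with $\sR_i$ and $\Phi'_r$.
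\end{Lemma}
\begin{proof}
We use the criterion of Proposition \ref{prop:basis}(2). Since $D$ is $\Lambda_\Bv[z]$-linear, it is a polynomial in $z$ whose coefficients are $\Lambda_\Bv$-linear maps $P(c\setminus s)\to P(b\setminus r)$. They satisfy the criterion, because $\Phi(b\setminus r,w(c\setminus s))$ divides $\Phi(b,wc)$, is prime to all roots, and does not involve $z$.

If $c=\sL_ia$, then $\Phi(b,wc)=\Phi_r\Phi(b\setminus r,wa)$. Also, $\Phi_r^{-1}D$ maps polynomials into $\Phi_r^{-1}P\cap P_\loc=P$. So the same argument applies to $\Phi_r^{-1}D$. The case of $\sR_i$ is identical.
\end{proof}

Let $p(z)=\prod_t(z-x_t)\in\Lambda_\Bv[z]$, the product over the $v_i$ points of colour $i$. For an arbitrary morphism $D$, apply \eqref{eq:op} for all $t\neq r$ of colour $i$. The lemma shows that $p(z)D^{rs}\in\cT(c\setminus s,b\setminus r)[z]$. As $p$ is monic and central, we may regard
\begin{equation}\label{eq:laurent}
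D^{rs}\in\cT(c\setminus s,b\setminus r)((z^{-1})),
\end{equation}
compatibly with composition.

\begin{Lemma}\label{le:free}
Order the points of colour $i$ in $b$ by weakly increasing longitude. There are morphisms $\theta_r\colon\sL_i(b\setminus r)\to b$ with
\begin{equation}\label{eq:theta}
\theta_r^{t*}=0\quad(t>r),\qquad\theta_r^{r*}=\frac{\Phi_r}{\prod_{t<r}(z-x_t)}.
\end{equation}
For any such family, each morphism $\sL_ia\to b$ is uniquely a sum $\sum_r\theta_rD_r$ with $D_r\in\cT(a,b\setminus r)[z]$.

The same holds for morphisms $\theta'_r\colon\sR_i(b\setminus r)\to b$, using $\Phi_r'$ and the reverse order.
\end{Lemma}
\begin{proof}
Slide $r$ from the far left to its place in $b$, stopping at the longitude of each $t<r$ in turn. Multiply by $\Phi(\cdot,\cdot)$ along each move, and apply $\partial_{rt}$ at the stop for $t$. Let $\theta_r$ be the composite. Any non-empty product of the transpositions $(r\,t)$ in its expansion sends $r$ to some $t<r$. The empty product has the coefficient in \eqref{eq:theta}, since every weight varies monotonically during the slide.

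Now suppose that $D\colon\sL_ia\to b$ has $D^{t*}=0$ for all $t>r$. Applying \eqref{eq:op} for each $t<r$ shows that $\prod_{t<r}(z-x_t)D^{r*}$ is a morphism. By Lemma \ref{le:remove}, it equals $\Phi_rD_r$ for a unique $D_r\in\cT(a,b\setminus r)[z]$. Then $(D-\theta_rD_r)^{t*}=0$ for all $t\geq r$, and we conclude by descending induction. For $\theta'_r$, slide from the far right.
\end{proof}

Write $\theta\colon\sL_ia\to\sR_ia$ and $\theta'\colon\sR_ia\to\sL_ia$ for the two slides all the way across. Let $q(z)=\Phi(\sL_ia,\sR_ia)\Phi(\sR_ia,\sL_ia)$ be the product of all $\bar\mu$ involving $*$. Up to sign, it is a monic homogeneous element of $\Lambda_\Bv[z]$ of degree $h+2v_i$. By \eqref{eq:theta},
\begin{equation}\label{eq:series}
\theta'^{\,**}\,\theta^{**}=\frac{q(z)}{p(z)^2}=\pm z^h+(\text{lower powers of }z).
\end{equation}

\subsection{Induction}
On the category of all linear functors to vector spaces, $E_i$ has the left adjoint
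\[
\tF_iM(b)=\cT(\sL_i-,b)\otimes_{\cT_\Bv}M.
\]
The unit is $m\mapsto1\otimes m$ and the counit is $D\otimes m\mapsto Dm$. The map $\sigma$ is $D\otimes m\mapsto\sL_i(D)\tau\otimes m$. We write $D\otimes z^km$ for $Dz^k\otimes m$. Lemma \ref{le:free} gives
\begin{equation}\label{eq:induced}
\tF_iM(b)=\bigoplus_r\theta_r\otimes M(b\setminus r)[z],
\end{equation}
with each summand isomorphic to $M(b\setminus r)[z]$. Let $U_iM\subset\tF_iM$ be the subfunctor generated by the values on all objects $\sR_ia$. By the last part of Lemma \ref{le:free},
\begin{equation}\label{eq:U}
U_iM(b)=\sum_r\theta'_r\,\tF_iM(\sR_i(b\setminus r)).
\end{equation}

\begin{Lemma}\label{le:adjoint}
If $M\in\cO_\Bv$, then $F_iM=\tF_iM/U_iM$ lies in $\cO_{\Bv+e_i}$. The functor $F_i$ is left adjoint to $E_i$ on category $\cO$.
\end{Lemma}
\begin{proof}
The endomorphism $q(z)$ of $\sL_ia$ factors through $\sR_ia$. So by \eqref{eq:induced}, $F_iM(b)$ is a quotient of $\bigoplus_rM(b\setminus r)[z]/(q)$. This space is finite-dimensional, and all positive degree homogeneous elements of $\Lambda_\Bv[z]\supset\Lambda_{\Bv+e_i}$ act nilpotently on it.

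Let $b$ be unsteady. By (U2), either every summand in \eqref{eq:induced} vanishes or $b\cong\sR_ia$ for some $a$. In both cases $F_iM(b)=0$, so Lemma \ref{le:O} applies. Finally, every map from $\tF_iM$ to a module in category $\cO$ kills $U_iM$, by (U1).
\end{proof}

The maps $\eta,\varepsilon,\sigma$ for $F_i$ are induced by those for $\tF_i$. In the next lemma, terms marked $\delta_{ij}$ are present only when $i=j$.

\begin{Lemma}\label{le:mackey}
Let $M\in\cO_\Bv$.
\begin{enumerate}
\item The map $(f,n)\mapsto1\otimes f+\sigma(n)$ is an isomorphism $\delta_{ij}M[z]\oplus\tF_jE_iM\to E_i\tF_jM$.
\item We have $E_iU_jM(a)=\sigma\big(U_jE_iM(a)\big)+\delta_{ij}\,\theta'\theta\otimes M(a)[z]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\theta_r,\theta'_r$ be the slides for the points $r\in a$ of colour $j$.

(1) For $b=\sL_ia$, the morphisms $\sL_i(\theta_r)\tau$, together with the identity when $i=j$, satisfy \eqref{eq:theta}. Indeed, $\tau$ supplies the extra factor of the numerator if $i\ne j$, and of the denominator if $i=j$. Now compare the decompositions \eqref{eq:induced} of $\tF_jE_iM(a)$ and $\tF_jM(\sL_ia)$. For $i\neq j$, the map $\sigma$ matches their summands. For $i=j$, the operator $y^k\tau-\tau z^k=(y^k-z^k)/(z-y)$ is a polynomial, so
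\[
\sigma(\theta_ry^k\otimes m)\equiv\sL_i(\theta_r)\tau\otimes z^km\pmod{1\otimes M(a)[z]}.
\]
Thus $\sigma$ matches the summands modulo the remaining one, $1\otimes M(a)[z]$.

(2) In \eqref{eq:U} for $b=\sL_ia$, we may use the morphisms $\sL_i(\theta'_r)$, together with $\theta'$ when $i=j$. Since $M$ vanishes on $c=\sR_j(a\setminus r)$ when $i=j$, part (1) gives $\tF_jM(\sL_ic)=\sigma(\tF_jE_iM(c))$ in all cases. So the terms with $r\in a$ add up to $\sigma(U_jE_iM(a))$. For the last term, \eqref{eq:induced} and (U1) give $\tF_iM(\sR_ia)=\theta\otimes M(a)[z]$.
\end{proof}

\subsection{The commutation relations}
\begin{proof}[Proof of Theorem \ref{th:action}]
Lemma \ref{le:adjoint} constructs $F_i$, and Lemma \ref{le:mackey} proves \eqref{eq:rel1}.

Now let $i=j$. Fix $M\in\cO_\Bv$ and a configuration $a$, and put $V=M(a)$ and $Y=F_iE_iM(a)$. By Lemma \ref{le:mackey}, the maps $y^k\eta$ and $\sigma$ identify $E_iF_iM(a)$ with the cokernel of
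\[
\beta\colon V[z]\to V[z]\oplus Y,\qquad\beta(f)=\text{the class of }\theta'\theta\otimes f.
\]
Using \eqref{eq:laurent}, define
\[
\kappa\colon\tF_iM(\sL_ia)\to V((z^{-1})),\qquad\kappa(D\otimes m)=D^{**}m.
\]
This is well defined, since $(D\,\sL_i(D'))^{**}=D^{**}D'$. We also have $(\sL_i(D)\tau)^{**}=D(z-y)^{-1}$, and therefore
\begin{equation}\label{eq:kappa}
\kappa\big(1\otimes f+\sigma(n)\big)=f+\sum_{k\ge0}\varepsilon(y^kn)\,z^{-k-1}.
\end{equation}
Each $\varepsilon y^k$ kills $U_iE_iM$, so $\kappa$ descends to $V[z]\oplus Y$.

In the sum $(\theta'\theta)^{**}=\sum_r\theta'^{\,*r}\theta^{r*}$, a term with $r\ne*$ factors through $\sR_i(a\setminus r)$, on which $M$ vanishes. So \eqref{eq:series} gives
\[
\kappa\beta(f)=\frac{q(z)}{p(z)^2}\,f.
\]
Let $\kappa_h\colon V[z]\oplus Y\to z^hV[z]$ be $\kappa$ followed by discarding the powers below $z^h$. Then $\kappa_h\beta$ sends $z^km$ to $\pm z^{h+k}m$ plus lower terms, so it is bijective. Hence $\kappa_h$ is surjective, and its kernel maps isomorphically onto $\operatorname{coker}\beta=E_iF_iM(a)$. It remains to read off $\kappa_h$ from \eqref{eq:kappa}.

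If $h\geq0$, the kernel is $\bigoplus_{0\le k<h}z^kV\oplus Y$. This is \eqref{eq:rel2}.

If $h\le0$, then $\kappa_h$ is the direct sum of the identity of $V[z]$ and the map
\[
(\varepsilon,\varepsilon y,\dots,\varepsilon y^{-h-1})\colon Y\to V^{\oplus(-h)}.
\]
So this map is surjective, and $\sigma$ takes its kernel isomorphically onto $E_iF_iM(a)$. This is \eqref{eq:rel3}, and it completes the proof of Theorems \ref{th:action} and \ref{th:main}.
\end{proof}

\begin{Remark}
The divided powers of \cite{KWWY} are covered as well. Take $\xi$ to be a sum of $k$ coordinate vectors of colour $i$. Their functor $\res_i^{(k)}$ is $\res_\xi$ followed by passing to the weight space at $0$ for the spherical algebra of $(GL(k),0)$. By Theorem \ref{th:res}, it is the image of the symmetrizer of $S_k$ on $E_i^k$. This is a primitive idempotent of the nilHecke algebra, so $\res_i^{(k)}$ corresponds to $E_i^{(k)}$.
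\end{Remark}

\end{document}
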